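# Rojtman's theorem for zero-cycles with arbitrary modulus

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $X$ be a variety over an algebraically closed field, and let $D$ be any closed subscheme with normal complement. If $X$ is affine of dimension at least two, we prove that $\mathrm{CH}_0(X|D)$ is uniquely divisible. If $X$ is proper, we prove that the Albanese map with modulus has uniquely divisible kernel. It is therefore bijective on all torsion, including $p$-torsion in characteristic $p$ when $D$ is non-reduced. The same method gives the $p$-part of Rojtman's theorem for the Suslin homology of normal varieties and for the Levine–Weibel Chow group of reduced equidimensional projective schemes.

## 1. Introduction

Let $k$ be an algebraically closed field of characteristic $p\ge 0$. A *variety* is an integral separated $k$-scheme of finite type. Points are closed points. Except in the phrase "Cartier curve", a *curve* $C$ is smooth and connected, and $\bar C$ is its smooth completion. Algebraic groups are smooth and commutative, and are identified with their groups of points.

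Let $X$ be a variety, $D\subsetneq X$ a closed subscheme, and $U=X\setminus D$. Let $R(X|D)\subset Z_0(U)$ be generated by the cycles $\nu_*\operatorname{div}(g)$, where $\nu:C\to X$ is a finite morphism from a curve, $\nu(C)\not\subset D$, and $g\equiv1 \bmod \nu^*D$. The Chow group with modulus is
$$\mathrm{CH}_0(X|D)=Z_0(U)/R(X|D).$$
Let $A_0(X|D)$ be the subgroup represented by cycles of degree zero. It contains all the torsion, and it is the whole group if $X$ is not proper.

A homomorphism from $A_0(X|D)$ to a connected algebraic group $G$ is *regular* if it is induced by a morphism $U\to G$. Let $\mathcal G$ be the class of all connected algebraic groups if $p>0$, and the class of semi-abelian varieties if $p=0$. (In characteristic zero, unipotent groups are uniquely divisible and do not affect our statements.) An *Albanese map* is a regular surjection onto a group in $\mathcal G$ that is universal among regular homomorphisms to groups in $\mathcal G$.

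### Previously known results

Rojtman [Ro] and Milne [Mi] proved that the Albanese map of a smooth projective variety is bijective on torsion. Geisser [Ge1] extended this to normal projective varieties. With a modulus, the best results I know concern smooth $X$ and an effective Cartier divisor $D$.

* For $X$ affine of dimension at least two, Binda [Bi] proved that $\mathrm{CH}_0(X|D)$ has no torsion prime to $p$. Binda and Krishna [BK] removed the restriction on the torsion.
* For $X$ projective, Binda and Krishna [BK] proved Rojtman's theorem for torsion prime to $p$. Krishna [Kr] included $p$-torsion when $D$ is **reduced**.

Russell [Ru] has related statements for surfaces in the setting of finite fields, for a differently defined Chow group.

### New results

**Theorem A.** *Let $X$ be a variety with a proper surjective morphism to an affine variety $B$, where $\dim B\ne1$. Let $D\subsetneq X$ be any closed subscheme such that $X\setminus D$ is normal.*

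1. *An Albanese map $A_0(X|D)\to \mathrm{Alb}(X|D)$ exists, and its kernel is uniquely divisible. In particular,*
$$\mathrm{CH}_0(X|D)_{\rm tors}\xrightarrow{\ \sim\ }\mathrm{Alb}(X|D)_{\rm tors}.$$
2. *If $\dim B=\dim X\ge2$, for example if $X$ is affine of dimension at least two, then $\mathrm{Alb}(X|D)=0$. Thus $\mathrm{CH}_0(X|D)$ is uniquely divisible.*

Part 2 extends the affine theorems of [Bi] and [BK] to arbitrary singularities along $D$ and normal singularities elsewhere. Part 1, with $B$ a point, covers proper varieties. Its assertion about $p$-torsion for non-reduced $D$ is, to my knowledge, new even for smooth projective surfaces.

Without normality we still obtain the structure of the affine group.

**Corollary B.** *For any affine variety $X$ of dimension at least two and any closed subscheme $D\subsetneq X$, the group $\mathrm{CH}_0(X|D)$ is the direct sum of a $\mathbb Q$-vector space and $(\mathbb Q/\mathbb Z)^r$, with $r$ finite.*

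Neither normality nor the condition $\dim B\neq1$ can be dropped from Theorem A; see §6.5.

**Theorem C.**

1. *For every normal variety $U$, the Albanese map on the degree-zero Suslin homology $H_0^S(U)^0$ has uniquely divisible kernel.*
2. *For every reduced projective scheme $X$ of pure dimension $d$, the Esnault–Srinivas–Viehweg map $\mathrm{CH}_0^{LW}(X)^0\to A^d(X)$ has uniquely divisible kernel.*

*In particular, both maps are bijective on all torsion.*

Here the new part is the $p$-torsion. In part 1, the torsion statement was known away from $p$ or assuming resolution of singularities [Ge2], and for open subsets of smooth projective varieties [GhK]. In part 2, it was known over $\mathbb C$ [BS] and away from $p$ [Ma]. The $p$-part was known in special cases, notably normal varieties [KS] and separably weakly normal surfaces [Kr].

### Method and inputs

The main new ingredient is Proposition 3.1: in characteristic $p$, zero-cycles modulo $p$ are supported on a one-dimensional subset as soon as they satisfy reciprocity on curves. Its proof is elementary. We use it to construct the unipotent part of the Albanese variety directly. For the remaining part we use the following theorem.

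**(K)** [Kr, Theorem 1.2 and Corollary 1.4]. *Let $X$ be a smooth projective variety and $D$ an effective divisor. If $D$ is reduced, there is a regular surjection from $A_0(X|D)$ to a semi-abelian variety that is bijective on torsion. For any $D$, the map $\mathrm{CH}_0(X|D)\to\mathrm{CH}_0(X|D_{\rm red})$ is bijective on $n$-torsion for every $n$ invertible in $k$.*

We also use de Jong's alterations [dJ]. Theorem C(2), and nothing else, uses three results from $K$-theory stated in §7; for one of them we cite a recent preprint of Levine. The countability arguments follow the tradition of Mumford [Mu] and Rojtman.

## 2. Relations on zero-cycles

For a reduced separated scheme $U$ of finite type, let $Z_0(U)^0$ be the group of cycles of degree zero on each connected component. Regular homomorphisms and Albanese maps are defined as above for any quotient of $Z_0(U)^0$. Maps from points to abelian groups are extended linearly to cycles, and $\langle S\rangle$ denotes the subgroup generated by $S$.

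We use two standard facts freely. Any two points of a variety lie in the image of a curve. An irreducible constructible subset of an algebraic group that contains $0$ generates a closed connected subgroup, in finitely many steps.

### 2.1. Connected subgroups

A *family* on $U$ is a map $z(t)=\sum n_i[f_i(t)]$, where $T$ is a variety and the $f_i:T\to U$ are morphisms. For a subgroup $R\subset Z_0(U)$, let $R^c$ be generated by the differences $z(t)-z(t')$, where $z$ runs through the families that are constant modulo $R$. We call $R$ *connected* if $R=R^c$.

The group $R^c$ is connected and lies in $R\cap Z_0(U)^0$. Sums and push-forwards of connected subgroups are connected. Families over curves suffice to generate $R^c$. By taking products of parameter spaces, every element of $R^c$ can be written as a single difference $z(t)-z(t')$.

Suppose $W\to T$ is finite and flat and $W\to U$ is a morphism. The images of the fibre cycles $[W_t]$ form a family after a finite surjective base change: normalize $T$ in an extension over which all points of the generic fibre are rational. We may therefore use such cycles as families.

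In particular, let $g\in k(C)^\times$ be a unit along a finite set $\Sigma\subset\bar C$. For $t$ in an open subset of $\mathbb A^1$ containing $0$ and $1$, the cycles
$$\operatorname{div}(1-t+tg)\tag{2.1}$$
form a family on $\bar C\setminus\Sigma$ joining $0$ to $\operatorname{div}(g)$. Indeed, for nonconstant $g$ they equal $g^*[1-1/t]-g^*[\infty]$.

### 2.2. Reciprocal maps

Let $M$ be an abelian group. A *modulus* for a map of sets $\phi:C\to M$ is an effective divisor $E$ with support $\bar C\setminus C$ such that $\phi(\operatorname{div}g)=0$ for all $g\equiv1\bmod E$. The map $\phi$ then induces a homomorphism $J_E\to M$ from the generalized Jacobian.

We recall the following from Rosenlicht's theory [Se1].

* Every morphism from $C$ to an algebraic group has a modulus $E$, and the induced homomorphism on $J_E$ is algebraic.
* For $E'\ge E$, the map $J_{E'}\to J_E$ is surjective with smooth connected kernel.
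* The group $J_{E_{\rm red}}$ is semi-abelian, hence divisible.
* If $E=\sum n_x[x]$, the kernel of $J_E\to J_{E_{\rm red}}$ is the unipotent group $\prod_{x\in |E|}(1+\mathfrak m_x)/(1+\mathfrak m_x^{n_x})$, embedded by $g\mapsto\operatorname{div}(g)$.

A map $\phi:T\to M$ is *reciprocal* if $\phi\circ f$ has a modulus for every morphism $f:C\to T$ from a curve (compare weak reciprocity in [KSY]). Sums of reciprocal maps are reciprocal, as are their composites with morphisms and with homomorphisms. A subgroup $R\subset Z_0(U)$ is *reciprocal* if $U\to Z_0(U)/R$ is.

**Lemma 2.1.** *If $W\to T$ is finite and flat and $\phi:W\to M$ is reciprocal, then the trace $t\mapsto\phi([W_t])$ is reciprocal.*

*Proof.* We may assume that $T=C$ is a curve. Let $\pi_a:C_a\to C$ be the normalizations of the components of $W$, and let $e_a$ be their multiplicities. Then $[W_t]$ is the image of $\sum e_a\pi_a^*[t]$. Choose $E$ so that each $\pi_a^*E$ is a modulus for $\phi$ on $C_a$. Since $\pi_a^*\operatorname{div}g=\operatorname{div}\pi_a^*g$, the divisor $E$ is a modulus for the trace. ∎

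**Lemma 2.2.** *Let $U$ be normal, let $R\subset Z_0(U)^0$ be reciprocal, and put $A=Z_0(U)^0/R$. Let $\alpha:A\to G$ be regular and injective on torsion, with kernel $K$. Let $\bar P\subset A$ be the image of a connected subgroup of $Z_0(U)^0$.*

*Then $\alpha(\bar P)$ is closed and connected, and $K\cap\bar P$ is uniquely divisible. In particular, $K$ is uniquely divisible and $A_{\rm tors}\cong\alpha(A)_{\rm tors}$.*

*Proof.* Using families over curves, we write $\bar P$ as the directed union of the images of homomorphisms $\theta:H\to A$, where $H$ is a finite product of generalized Jacobians and $\alpha\theta$ is algebraic. The closed connected groups $\alpha\theta(H)$ stabilize for dimension reasons. This proves the first assertion.

The group $K$ is torsion-free, and $K\cap\theta(H)$ is a quotient of the algebraic group $L=\ker(\alpha\theta)_{\rm red}$. The descending chain of closed subgroups $n!\,L$ stabilizes, so some nonzero multiple of $L$ is divisible. Every torsion-free quotient of $L$ is therefore divisible. Hence $K\cap\bar P$ is uniquely divisible.

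For the last statement, note that $Z_0(U)^0$ is itself connected. ∎

### 2.3. Generic points

**From here through §4.1, $k$ is uncountable.** Choose a countable algebraically closed subfield $k_0$ and models over $k_0$ of the varieties and morphisms under consideration. Put $\Gamma=\operatorname{Aut}(k/k_0)$. We enlarge $k_0$ whenever new objects are chosen.

A point of a variety $T$ is *generic* if it lies in no proper closed subset defined over $k_0$. Generic points exist, and $\Gamma$ permutes them transitively.

If $M$ is a $\Gamma$-module, we call $\phi:T\to M$ *good* if it is reciprocal and equivariant. This property survives enlargement of $k_0$. By Lemma 2.1, finite flat traces of good maps are good.

**Lemma 2.3.** *Let $\phi:T\to M$ be a reciprocal map on a variety, and let $T'$ be the complement of countably many proper closed subsets. Then $\langle\phi(T')\rangle=\langle\phi(T)\rangle$. In particular, two reciprocal maps that agree on $T'$ are equal.*

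*Proof.* Joining a given point to a point of $T'$, we reduce to the case where $T=C$ is a curve and $C\setminus T'$ is countable. Let $E$ be a modulus, $x\in C\setminus T'$, and $y\in T'$. For large $n$, Riemann–Roch gives a function $h\equiv0\bmod E$ with polar divisor $[x]+n[y]$. For all but countably many $\lambda\in k^\times$, the zeros of $1-\lambda h$ lie in $T'$. The equality $\phi(\operatorname{div}(1-\lambda h))=0$ gives $\phi(x)\in\langle\phi(T')\rangle$. ∎

**Lemma 2.4.** *Let $\Lambda$ be a $\Gamma$-stable subgroup of an algebraic group $H$. Let $\Lambda_0$ be the largest closed connected subgroup of $H$ contained in $\Lambda$. Then $\Lambda/\Lambda_0$ is countable.*

*Proof.* Any $h\in\Lambda$ is a generic point of a subvariety $W\subset H$ defined over $k_0$. All generic points of $W$ lie in $\Lambda$. The inclusion $W\to H$ is reciprocal, so $W\subset\Lambda$ by Lemma 2.3. Thus $W-W\subset\Lambda_0$, and $h\in H(k_0)+\Lambda_0$. ∎

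## 3. Zero-cycles modulo $p$

In this section $p>0$, and all target groups $M$ are killed by $p$. Call $\phi:T\to M$ *small* if $\langle\phi(T)\rangle=\langle\phi(T_1)\rangle$ for some closed subset $T_1\subset T$ of dimension at most one.

**Proposition 3.1.** *Every good map from a variety to a $\Gamma$-module killed by $p$ is small.*

We reduce this to the following lemma. It is related in spirit to the computations with two additive groups in [IR].

**Lemma 3.2.** *Let $\beta:\mathbb A^2\to M$ be good and bi-additive. There is a finite set $F\subset k$ such that $\langle\beta(k\times k)\rangle=\langle\beta(k\times F)\rangle$.*

*Proof.* By equivariance, a single divisor $m[\infty]$, with $m\ge2$, is a modulus for $t\mapsto\beta(at,bt)$ for all generic $(a,b)$. Put $\Sigma=\{i:1\le i<m,\ p\nmid i\}$.

*Step 1: relations.* Suppose that $n_j\in\mathbb Z$ and $t_j\in k$ satisfy
$$\sum_j n_jt_j^i=0\qquad\text{for all }i\in\Sigma.\tag{3.1}$$
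Taking $p$-th powers gives the same equality for all $1\le i<m$. Put $s=1/t$ and $g=\prod_j(1-t_js)^{n_j}$. Then
$$\frac{s}{g}\frac{dg}{ds}=-\sum_{i\ge1}\Big(\sum_jn_jt_j^i\Big)s^i\equiv0\pmod{s^m}.$$
Since $k$ is perfect, $g\equiv h^p\pmod{s^m}$ for some $h\in1+sk[s]$. Apply the modulus condition to $g/h^p$. As $\operatorname{div}g=\sum n_j([t_j]-[0])$ and $pM=0$, we obtain
$$\sum_jn_j\beta(at_j,bt_j)=0.$$
This holds for generic $(a,b)$, and hence for all $(a,b)$ by bi-additivity.

Thus $\beta$ factors through the ring $Q=(k\otimes_{\mathbb F_p}k)/I$, where $I$ is the ideal generated by the elements $\sum n_j\,t_j\otimes t_j$ satisfying (3.1). It suffices to show that $Q$ is finite-dimensional over $k\otimes1$.

*Step 2: decomposing $Q$.* The elements $(t^i)_{i\in\Sigma}$ generate $k^\Sigma$ additively. Indeed, for $i\in\Sigma$ and $c\neq0$, their sum over the solutions of $t^i=c$ has $i$-th coordinate $ic$ and all earlier coordinates zero. By the definition of $I$, there is therefore a unital ring homomorphism
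$$k^\Sigma\to Q,\qquad (t^i)_{i\in\Sigma}\mapsto t\otimes t.$$
The idempotents of $k^\Sigma$ split $Q$ into finitely many factors $Q'$. Each comes with an index $i\in\Sigma$ and ring homomorphisms $\sigma,\tau,\rho:k\to Q'$ such that
$$\sigma(t)=t\otimes1,\qquad \tau(t)=1\otimes t,\qquad\sigma(t)\tau(t)=\rho(t)^i.$$

Fix a power $q>2m$ of $p$. The ring $\mathbb F_q^{\otimes3}$ is a finite product of copies of $\mathbb F_q$. After a further finite splitting, we may thus assume that $Q'\ne0$ and
$$\sigma(c)=\rho(c)^u,\qquad\tau(c)=\rho(c)^v\qquad(c\in\mathbb F_q),$$
with $u,v\in\{1,p,\dots,q/p\}$. We will show that $\tau(k)=\sigma(k)$. Then $Q'=\sigma(k)$, which finishes the proof.

*Step 3: comparing coefficients.* Fix $t\in k$. Applying $\sigma\tau=\rho^i$ to $t+c$, for $c\in\mathbb F_q$, shows that the polynomial
$$f(Y)=(Y^u+\sigma(t))(Y^v+\tau(t))-(Y+\rho(t))^i\in Q'[Y]$$
vanishes on $\rho(\mathbb F_q)$. Differences of distinct elements of $\rho(\mathbb F_q)$ are units, so $Y^q-Y$ divides $f$.

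If $u+v=q$, then $p=2$, $u=v=q/2$, and $f=Y^q-Y$. The coefficient of $Y^{q/2}$ gives $\sigma(t)=\tau(t)$.

Otherwise $u+v<q$, so $f=0$. Put $\epsilon(t)=\sigma(t)-\rho(t)^u$ and $\delta(t)=\tau(t)-\rho(t)^v$. Evaluating $f$ at $-\rho(t)$ and at $1-\rho(t)$ gives
$$\epsilon(t)\delta(t)=0,\qquad(1+\epsilon(t))(1+\delta(t))=1.$$
Hence $\delta(t)=-\epsilon(t)$ and $\epsilon(t)^2=0$. Therefore $\epsilon(t^p)=\epsilon(t)^p=0$ for every $t$. Since $k$ is perfect, $\epsilon=\delta=0$ and $\sigma(k)=\rho(k)=\tau(k)$. ∎

**Lemma 3.3.** *Let $\bar T\to S$ be a smooth projective family of curves over a variety, with disjoint sections $s_0,\dots,s_r$, where $r\ge1$. Put $T=\bar T\setminus\bigcup_{i\ge1}s_i(S)$, and let $\phi:T\to M$ be good.*

*After shrinking $S$, there are finite flat $S$-morphisms $w_1,\dots,w_n:\bar T\to\mathbb P^1_S$, sending $s_1,\dots,s_r$ to $\infty$, such that the good maps*
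$$\psi_j:S\times\mathbb A^1\to M,\qquad\psi_j(b,c)=\phi\big(w_{j,b}^*([c]-[0])\big)$$
*have the following properties for generic $b\in S$.*

*(a) The group $\langle\phi(T_b)\rangle$ is generated by $\phi(s_0(b))$ and the $\psi_j(b,c)$.*

*(b) The map $c\mapsto\psi_j(b,c)$ is additive modulo $\sum_{l>j}\langle\psi_l(b,k)\rangle$.*

*Proof.* By equivariance, there is an $m\ge2$ such that $E=m\sum_{i\ge1}[s_i(b)]$ is a modulus on $T_b$ for every generic $b$.

Order the pairs $(e,i)$, with $1\le e<m$ and $1\le i\le r$, lexicographically. For the $j$-th pair, choose a rational function $w_j$ with a pole of order exactly $e$ along $s_i$ and poles of order at least $m$ along the other boundary sections. After shrinking $S$, these define finite flat morphisms. The $\psi_j$ are good by Lemma 2.1.

Since $J_{E_{\rm red}}$ is divisible and $pM=0$, the image of $J_E\to M$ equals the image of its subgroup $V=\prod_i(1+\mathfrak m_i)/(1+\mathfrak m_i^m)$. The ordering of the pairs gives a filtration $V=V_1\supset\dots\supset V_{n+1}=0$ for which $c\mapsto1-c/w_{j,b}$ is an isomorphism $k\to V_j/V_{j+1}$. Both assertions follow, because $\operatorname{div}(1-c/w_{j,b})=w_{j,b}^*([c]-[0])$. ∎

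**Lemma 3.4.** *Let $S$ be a variety, and let $\psi:S\times\mathbb A^1\to M$ be good and additive in the second variable. Then the adjoint map $\psi^\flat:S\to\operatorname{Hom}(k,M)$ is good. If $S$ is a curve, then $\psi$ is small.*

*Proof.* Equivariance is clear for the conjugation action on $\operatorname{Hom}(k,M)$. Given $f:C\to S$, enlarge $k_0$ so that $f$ is defined over it. A modulus for $\psi(f(-),c)$ for one generic $c$ is then a modulus for all generic $c$. These generate $k$ additively, so it is a modulus for $\psi^\flat f$.

Now let $S$ be a curve, which we may assume affine by Lemma 2.3. Apply Lemma 3.3 to $\psi^\flat$, with a point as base. We obtain a point $s_0\in S$ and maps
$$\beta_j(c,a)=\psi\big(w_j^*([c]-[0])\times\{a\}\big),$$
which are good by Lemma 2.1. Put $M_j=\sum_{l\ge j}\langle\beta_l(k\times k)\rangle$. By (a), the values of $\psi$ generate $\langle\psi(s_0,k)\rangle+M_1$. By (b), $\beta_j$ is bi-additive modulo $M_{j+1}$.

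Lemma 3.2 gives a finite set $F$ such that $\beta_j(k\times F)$ generates $M_j/M_{j+1}$ for every $j$. Hence the values of $\psi$ on $(\{s_0\}\times\mathbb A^1)\cup(S\times F)$ generate all its values. ∎

*Proof of Proposition 3.1.* We use induction on $d=\dim T$, the case $d\le1$ being trivial.

By Lemma 2.3, we may replace $T$ by any variety of the same dimension that dominates it. Take a dominant rational map $T\dashrightarrow\mathbb A^{d-1}$, and a smooth affine open subset of a reduced component of its geometric generic fibre. Spreading this curve out puts us in the situation of Lemma 3.3, with $\dim S=d-1$.

Put $M_j=\sum_{l\ge j}\langle\psi_l(S\times\mathbb A^1)\rangle$. By (a) and Lemma 2.3,
$$\langle\phi(T)\rangle=\langle\phi(s_0(S))\rangle+M_1.$$
The map $\phi s_0$ is small by induction.

Let $\bar\psi_j$ be $\psi_j$ modulo $M_{j+1}$. By (b), it is additive in $c$ for generic $b$, hence for every $b$ by Lemma 2.3. By Lemma 3.4 and induction, $\bar\psi_j^\flat$ is small. The values of $\bar\psi_j$ are therefore generated by its values on $C\times\mathbb A^1$, for finitely many morphisms $C\to S$ from curves. By the last assertion of Lemma 3.4, $\bar\psi_j$ is small.

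It follows that $M_1$ is generated by the $\psi_j(W_j)$, for closed subsets $W_j\subset S\times\mathbb A^1$ of dimension at most one. Since $w_j$ is finite, the cycles $w_{j,b}^*([c]-[0])$, for $(b,c)\in W_j$, are supported on a closed subset of $T$ of dimension at most one. ∎

## 4. A general torsion theorem

Let $U$ be a finite disjoint union of normal varieties. An *alteration* $\pi:U_1\to U$ consists of one proper, surjective, generically finite morphism of varieties over each component of $U$.

We call $R\subset Z_0(U)^0$ *bounded* if there are a smooth projective scheme $X_1$, an effective divisor $D_1$, an alteration $\pi:U_1=X_1\setminus D_1\to U$, and an integer $N\ge1$ such that
$$N\,\pi_*R(X_1|D_1)\subset R.\tag{4.1}$$

### 4.1. Uncountable ground fields

**Theorem 4.1.** *Let $k$ be uncountable, and let $R\subset Z_0(U)^0$ be connected, reciprocal, bounded and $\Gamma$-stable. Then $A=Z_0(U)^0/R$ admits a regular homomorphism that is injective on torsion.*

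The proof needs two lemmas. Both use normality.

**Lemma 4.2.** *Let $\pi:U_1\to U$ be an alteration, let $R\subset Z_0(U)^0$ be connected, and put $P=\pi_*^{-1}(R)$. Then $P/P^c$ is torsion.*

*Proof.* Finitely many morphisms $T\to U$ lift to $U_1$ after a surjective base change $T'\to T$: take a component of the fibre product of the pull-backs of $\pi$ that surjects onto $T$. Thus families lift, and $\pi_*P^c=R$. It remains to show that $[y]-[y']$ is torsion modulo $P^c$ whenever $\pi(y)=\pi(y')$. For this we work over one component of $U$.

Let $L$ be a finite normal extension of $k(U)$ containing $k(U_1)$. Let $U_2$ and $U_3$ be the normalizations of $U$ and $U_1$ in $L$. The natural map $\lambda:U_3\to Z_0(U_1)/P^c$ is constant on every subvariety that maps to a point of $U$. The fibres of $U_3\to U_2$ are connected by Zariski's main theorem, so $\lambda$ descends to $U_2$.

Let $\gamma\in\operatorname{Aut}(L/k(U))$. Lift the family $[\gamma y]-[y]$ from $U_2$ to $U_3$ and push it to $U_1$. The resulting family has values in $\ker\pi_*$. Hence $\lambda(\gamma y)-\lambda(y)$ is independent of $y$. Summing over the points $\gamma^jy$ shows that this element is killed by the order of $\gamma$. Since $U$ is normal, $\operatorname{Aut}(L/k(U))$ acts transitively on the fibres of $U_2\to U$. The lemma follows. ∎

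**Lemma 4.3.** *Let $\phi:U\to M$ be good. Let $H$ be a connected algebraic group, and let $\theta:H\to M$ be an equivariant surjective homomorphism whose kernel is countable and torsion.*

*Then $\theta$ factors as an isogeny $H\to G$ followed by a homomorphism $\theta':G\to M$, and there is a morphism $\alpha:U\to G$ with $\theta'\alpha=\phi$.*

*Proof.* Treating the components successively, we may assume that $U$ is irreducible. Enlarge $k_0$ so that $\ker\theta\subset H(k_0)$.

Choose a generic $x\in U$ and an $h\in H$ with $\theta(h)=\phi(x)$. Put $L=k_0(x)\subset k$. The orbit of $h$ under $\operatorname{Aut}(k/L)$ lies in $h+\ker\theta$, so it is countable. Hence $h$ is algebraic over $L$, and the orbit is finite. The differences of its elements generate a finite subgroup $F\subset\ker\theta$.

The image of $h$ in $H/F$ is fixed by $\operatorname{Aut}(k/L)$, so it is defined over a purely inseparable extension of $L$. Its image under a suitable power $H/F\to G$ of the relative Frobenius is $L$-rational. (If $p=0$, take $G=H/F$.) Frobenius is bijective on points, so $\theta$ induces $\theta':G\to M$. We obtain a rational map $\alpha:U\dashrightarrow G$ over $k_0$ such that $\theta'\alpha=\phi$ at $x$, and hence at every generic point.

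Let $\bar G$ be a completion of $G$, and let $W\subset U\times\bar G$ be the closure of the graph of $\alpha$. We claim that every $(y,g)\in W$ satisfies
$$g\in G\quad\text{and}\quad\theta'(g)=\phi(y).\tag{4.2}$$

Choose a curve $(f,a):C\to W$ through $(y,g)$ and through a point above $x$. Put $C'=a^{-1}(G)$. The reciprocal maps $\phi f$ and $\theta'a$ on $C'$ agree outside a countable set, so they agree by Lemma 2.3.

Let $E$ be a modulus for $\phi f$ on $C$, and let $E'\ge E$ be a modulus for $a$ on $C'$. The composites $J_{E'}\to G\to M$ and $J_{E'}\to J_E\to M$ coincide. The connected group $\ker(J_{E'}\to J_E)$ thus maps into the countable group $\ker\theta'$, so it maps to zero. Hence, up to translation, $a|_{C'}$ is the restriction of a morphism $C\to J_E\to G$. It follows that $a(C)\subset G$ and that $\theta'a=\phi f$ on all of $C$. This proves (4.2).

By (4.2), the proper birational morphism $W\to U$ has countable, hence finite, fibres. It is an isomorphism because $U$ is normal. ∎

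*Proof of Theorem 4.1.* Choose data as in (4.1). If $p>0$, we may assume that $D_1$ is reduced after multiplying $N$ by a power of $p$. Indeed, if $p^eD_{1,\rm red}\ge D_1$ and $g\equiv1\bmod\nu^*D_{1,\rm red}$, then $g^{p^e}\equiv1\bmod\nu^*D_1$.

Put $A_1=Z_0(U_1)^0/R(X_1|D_1)$. The subgroup $R(X_1|D_1)$ is reciprocal by its definition. In either characteristic, (K) gives a regular surjection $\alpha_1:A_1\to G_1$ that is injective on torsion. By Lemma 2.2, its kernel $K_1$ is uniquely divisible. Consider
$$\mu=N\pi_*:A_1\to A,$$
whose image is $NA$.

*Step 1: the group $K=\mu(K_1)$ is torsion-free.* Let $\bar P\subset A_1$ be the image of $(\pi_*^{-1}R)^c$. Then $\bar P\subset\ker\mu$, and $\ker\mu/\bar P$ is torsion by Lemma 4.2. By Lemma 2.2, $K_1/(K_1\cap\bar P)$ is uniquely divisible. Therefore $K_1\cap\ker\mu=K_1\cap\bar P$, and $K$ is uniquely divisible.

Put $M=A/K$. The map $\mu$ induces an equivariant homomorphism $G_1\to M$ with image $NM$. Its kernel is $\alpha_1(\ker\mu)$. This is torsion modulo $\alpha_1(\bar P)$, which is closed and connected by Lemma 2.2.

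*Step 2: there are a connected algebraic group $V$ of finite exponent and an equivariant homomorphism $V\to A$ that is surjective modulo $N$.* Choose a base point $x_i$ in each component of $U$. Define the good map $\phi:U\to A$ by $\phi(x)=[x]-[x_i]$ on that component.

The group $A$ is generated by images of generalized Jacobians, so it is divisible by every integer invertible in $k$. If $p=0$, take $V=0$.

If $p>0$, apply Proposition 3.1 to $\phi$ modulo $p$ on each component. Cover the resulting subsets by images of finitely many curves, and add curves joining them to the base points. We obtain a finite product $J$ of generalized Jacobians and an equivariant homomorphism $J\to A$ that is surjective modulo $p$. Let $V$ be the unipotent radical of $J$. Since $J/V$ is divisible, $V\to A/pA$ is surjective. By iteration, so is $V\to A/NA$.

*Step 3: conclusion.* We now have an equivariant surjection $G_1\times V\to M$. Let $\Lambda$ be its kernel. Since $V$ has finite exponent, Step 1 shows that every element of $\Lambda$ has a nonzero multiple in $\alpha_1(\bar P)\times0$. This subgroup lies in $\Lambda_0$. Thus $\Lambda/\Lambda_0$ is torsion, and it is countable by Lemma 2.4.

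Apply Lemma 4.3 to $H=(G_1\times V)/\Lambda_0$. We get a morphism $\alpha:U\to G$ and a homomorphism $\theta':G\to M$ with countable kernel, such that $\theta'\alpha=\phi\bmod K$.

Let $z$ be a family that is constant modulo $R$. The morphism $t\mapsto\alpha(z(t))$ takes values in one coset of $\ker\theta'$, so it is constant. Since $R$ is connected, $\alpha$ kills $R$ and defines a regular homomorphism $A\to G$. Its composite with $\theta'$ is the projection $A\to A/K$. Its kernel therefore lies in the torsion-free group $K$. ∎

### 4.2. Arbitrary algebraically closed fields

Now let $k$ be any algebraically closed field, and let $\Omega\supset k$ be uncountable and algebraically closed. In each of our applications, the same definition gives groups $R\subset Z_0(U)^0$ and $R_\Omega\subset Z_0(U_\Omega)^0$. The latter is $\Gamma$-stable, by transport of structure. They also have the following property.

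**(S)** *We have $R\subset R_\Omega$. If $z$ is a family over a $k$-variety $T$, and $z(\eta)\in R_\Omega$ for some $\eta\in T(\Omega)$ lying over the scheme-theoretic generic point, then $z(t)\in R$ for all $t$ in a dense open subset of $T$.*

This is the usual spreading out. A relation involves finitely many curves, morphisms and functions, which are defined over a $k$-variety dominating $T$. The conditions imposed on them are smoothness, finiteness, regularity of an embedding, congruences and equalities of cycles. These hold on all fibres over a dense open subset.

**Corollary 4.4.** *Suppose that $R$ is reciprocal, that (S) holds, and that $R_\Omega$ satisfies the hypotheses of Theorem 4.1. Then $A=Z_0(U)^0/R$ has an Albanese map, and its kernel is uniquely divisible.*

*Proof.* Let $\alpha:Z_0(U_\Omega)^0/R_\Omega\to G$ be given by Theorem 4.1. If $p=0$, divide $G$ by its unipotent radical, which is torsion-free. Thus $G\in\mathcal G$.

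*Bounded dimension.* Let $\beta:A\to G'$ be a regular surjection with $G'\in\mathcal G$. Every cycle on $U_\Omega$ has the form $z(\eta)$ as in (S), so $\beta_\Omega$ kills $R_\Omega$. Let $G''$ be the image of $(\alpha,\beta_\Omega)$. By Lemma 2.2, every torsion point of $G''$ comes from a torsion class. Hence $G''\to G$ is injective on torsion. A positive-dimensional closed subgroup of a group in $\mathcal G$ has nonzero torsion, so this map has finite kernel. Thus $\dim G'\le\dim G$.

*Existence* (following Serre [Se2]). Choose a regular surjection $\beta_0:A\to G_0$ with $G_0\in\mathcal G$ of maximal dimension. Choose a family $z:T\to Z_0(U)^0$ such that $\beta_0z$ is dominant. Suppose that $\beta_0$ factors algebraically through a regular surjection $\beta:A\to G'$ with $G'\in\mathcal G$. Then $G'\to G_0$ is an isogeny and $\beta z$ is dominant. Thus $k(G')$ lies in the algebraic closure of $k(G_0)$ in $k(T)$, and the degree of the isogeny is bounded.

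Choose $\beta$ for which this degree is maximal. For any regular homomorphism $\beta'$ to a group in $\mathcal G$, the image of $(\beta,\beta')$ projects isomorphically onto $G'$. So $\beta$ is an Albanese map.

*Torsion.* Let the cycle $z$ represent a nonzero torsion class in $A$. By (S), $z\notin R_\Omega$, so $\alpha(z)\ne0$. Spread out $G$ to a separated smooth commutative group scheme with connected fibres over a $k$-variety $T$, and spread out the morphism inducing $\alpha$. For every $r\in R$, the section $\alpha(r)$ vanishes generically, hence everywhere.

Each specialization $\alpha_t$ is therefore a regular homomorphism on $A$, and $\alpha_t(z)\neq0$ for some $t$. If $p=0$, we may again divide by the unipotent radical. By universality, $\beta(z)\ne0$. Lemma 2.2 completes the proof. ∎

## 5. A moving lemma

Let $S$ be a reduced projective scheme of pure dimension $d\ge2$, and let $\Delta$ be a nowhere dense closed subscheme with smooth complement. The non-Cohen–Macaulay locus of $S$ has dimension at most $d-2$.

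A *Cartier curve* relative to $\Delta$ is a purely one-dimensional closed subscheme that meets $\Delta$ in finitely many points and is defined by a regular sequence at those points. Divisors of functions on it are computed with the multiplicities of its components.

The next lemma uses the semi-local moving method of Quillen and Voevodsky.

**Lemma 5.1.** *Let $R\subset Z_0(S\setminus\Delta)^0$ be connected. Suppose that $R$ contains $\operatorname{div}(g)$ whenever $g$ is an invertible rational function on a Cartier curve $C$ that is regular along $C\cap\Delta$ and restricts to $1$ on this scheme. Then $R\cap Z_0(V)$ is connected for every dense open $V\subset S\setminus\Delta$.*

*Proof.* Put $R_V=R\cap Z_0(V)$ and let $r\in R_V$. Write $r=z(t_1)-z(t_0)$, where $z=\sum n_i[f_i]$ is a family that is constant modulo $R$. Let $F$ be the finite set of points $f_i(t_0)$ and $f_i(t_1)$.

Choose a nowhere dense hypersurface section $S'\subset S$ containing $S\setminus V$ and the scheme $\Delta$. Choose a general linear subspace of codimension $d$ in the ambient projective space. Let $C_x$ be the intersection of $S$ with the span of this subspace and $x$. For $x\in F$, it is a general linear section through $x$. Thus it is one-dimensional, is smooth at $x$, lies in the Cohen–Macaulay locus, and meets $S'$ in a finite set.

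These properties persist for $x$ in an affine neighbourhood $O\subset S\setminus\Delta$ of $F$. We obtain a flat projective family $\mathcal C\to O$ of Cartier curves. Its tautological section $\delta$ is a Cartier divisor, and the inverse image $W\subset\mathcal C$ of $S'$ is finite over $O$.

Take $n$ so large that sections of $\mathcal O(n)(-\delta)$ and $\mathcal O(n)$ on $W$ lift to $\mathcal C$. Over a semi-local ring, line bundles are trivial and units lift from quotients. After shrinking $O$ around $F$, we can therefore choose generators of these two bundles on $W$ that agree on the inverse image of $\Delta$. Lift them to sections $a$ of $\mathcal O(n)(-\delta)$ and $b$ of $\mathcal O(n)$.

The zero schemes $Z(a)$ and $Z(b)$ miss $W$, and $W$ meets every component of every fibre. Since the fibres are Cohen–Macaulay, $Z(a)$ and $Z(b)$ are finite and flat over $O$. Put
$$m(x)=[Z(b)_x]-[Z(a)_x]\in Z_0(V).$$
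Then $[x]-m(x)=\operatorname{div}_{C_x}(a/b)\in R$.

On a neighbourhood of $t_0$ and $t_1$, the cycles $m(z(t))$ form a family on $V$ that is constant modulo $R_V$. Hence $m(r)\in R_V^c$. On each component of $O\cap V$, the cycles $[x]-m(x)$ form a family with values in $R_V$. Since $r\in Z_0(O\cap V)^0$, we also have $r-m(r)\in R_V^c$. Thus $r\in R_V^c$. ∎

## 6. Chow groups with modulus

Let $X\to B$ be as in Theorem A, and let $D\subsetneq X$ be a closed subscheme. Put $U=X\setminus D$, $\tilde R=R(X|D)$, and $R=\tilde R\cap Z_0(U)^0$. Then $A_0(X|D)=Z_0(U)^0/R$. Normality of $U$ is not used in verifying the properties of $R$ below.

If $h:Y\to X$ is proper and its image meets $U$, then $h_*R(Y|h^{-1}D)\subset R(X|D)$. Indeed, a curve finite over $Y$ is either finite over $X$, or complete and contracted to a point.

### 6.1. Reciprocity and boundedness

A nonconstant morphism $C\to U$ extends to a finite morphism $\nu:C^+\to X$, where $C^+\subset\bar C$ is its domain of definition as a rational map to $X$. Any $E\ge\nu^*D$ with support $\bar C\setminus C$ is a modulus for $C\to Z_0(U)/R$. Hence $R$ is reciprocal.

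Choose a compactification $\bar X$ of $X$. By [dJ], there is an alteration $\pi:X_1\to\bar X$, with $X_1$ smooth and projective, such that $\pi^{-1}(\bar X\setminus U)$ is the support of a divisor. Choose $D_1$ with this support and large enough to contain the scheme $\pi^{-1}(D)$ over $X$. Then $\pi_*R(X_1|D_1)\subset R$, so $R$ is bounded.

### 6.2. Connectedness and Theorem A(1)

If $B$ is a point, then $X$ is proper, and (2.1) shows that $R$ is connected.

Suppose that $\dim B\ge2$. Let $\nu:C\to X$ be finite with image meeting $U$, and let $\xi\in\bar C\setminus C$. Choose $g\equiv1\bmod\nu^*D$ that has a simple zero at $\xi$ and is a unit at the other points of $\bar C\setminus C$. Let
$$e(C,\xi)\in\tilde R/R^c$$
be the class of $\nu_*\operatorname{div}_C(g)$. It has degree $-1$.

By (2.1), a function congruent to $1$ modulo $\nu^*D$ that is a unit at all points of $\bar C\setminus C$ gives an element of $R^c$. Hence $e(C,\xi)$ is independent of $g$, and these classes generate $\tilde R/R^c$.

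If $C'\to C$ is finite and $\xi'$ lies over $\xi$, then $e(C',\xi')=e(C,\xi)$. Indeed, the norm of a function defining the first class is a function defining the second.

**Lemma 6.1.** *All the classes $e(C,\xi)$ are equal. Consequently $R=R^c$.*

*Proof.* Consider two pairs $(C_1,\xi_1)$ and $(C_2,\xi_2)$. The curves are not complete, so their images in $B$ are one-dimensional.

By Chow's lemma, there is a proper birational morphism $X'\to X$ with $X'$ quasi-projective. Lift the two curves to $X'$ after finite covers. Choose a point of $X'$ whose image in $B$ is outside their images. By Bertini's irreducibility theorem, this point and the images of the two curves lie on an integral closed surface in $X'$. Its image in $B$ has dimension two.

Resolve this surface, and take further finite covers of the $C_i$. We obtain a smooth surface $Y$, proper over $X$, on which $D$ pulls back to a Cartier divisor $D_Y$, together with finite lifts $\nu_i:C_i\to Y$.

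Stein factorization of $Y\to B$ gives a proper birational morphism $Y\to Y'$ onto a normal affine surface. Choose a normal projective closure $\bar Y'$ whose boundary supports an ample divisor; this boundary is connected. Choose a smooth projective closure $\bar Y$ of $Y$ mapping to $\bar Y'$. The boundary $H=\bar Y\setminus Y$ is the inverse image of $\bar Y'\setminus Y'$. It is therefore connected by Zariski's main theorem.

Let $\Delta$ be the closure of the divisor $D_Y$. After blowing up points of $H$, we may assume that
$$H\cup|\Delta|\cup\nu_1(\bar C_1)\cup\nu_2(\bar C_2)$$
has normal crossings along $H$. Then $\Delta$ contains neither a singular point of $H$ nor a point of $\nu_i(\bar C_i\setminus C_i)$. In particular, $H\setminus\Delta$ is connected. Hence
$$R_1=R(\bar Y|\Delta)+Z_0(H\setminus\Delta)^0$$
is a connected subgroup of $Z_0(\bar Y\setminus\Delta)^0$.

Put $V=Y\setminus D_Y$. By Lemma 5.1, $R_1\cap Z_0(V)$ is connected. Discarding the points on $H$ maps $R_1$ into $R(Y|D_Y)$, so $R_1\cap Z_0(V)\subset R(Y|D_Y)$. Its push-forward to $U$ therefore lies in $R^c$.

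Let $g_i$ define $e(C_i,\xi_i)$. The cycle $\nu_{1*}\operatorname{div}_{C_1}(g_1)-\nu_{2*}\operatorname{div}_{C_2}(g_2)$ equals
$$\nu_{1*}\operatorname{div}_{\bar C_1}(g_1)-\nu_{2*}\operatorname{div}_{\bar C_2}(g_2)-\big([\nu_1(\xi_1)]-[\nu_2(\xi_2)]\big),$$
so it lies in $R_1\cap Z_0(V)$. Thus $e(C_1,\xi_1)=e(C_2,\xi_2)$.

It follows that $\tilde R/R^c$ is generated by one element of degree $-1$. Its degree-zero part $R/R^c$ vanishes. ∎

These arguments apply over both $k$ and $\Omega$. When $U$ is normal, Corollary 4.4 now proves **Theorem A(1)**.

### 6.3. Proof of Theorem A(2)

Assume that $\dim X=\dim B\ge2$. Let $\alpha:U\to G$ be a morphism to a connected algebraic group that kills $R$. We must show that $\alpha$ is constant.

Let $\nu:C\to X$ be finite with image meeting $U$. The map $\alpha\nu$ kills $\operatorname{div}(g)$ whenever $g\equiv1\bmod\nu^*D$ and $g$ is a unit along $\bar C\setminus C$. Hence it factors, up to translation, through $J_{\nu^*D}$, and it extends to the points $\xi\in\bar C\setminus C$. Its value at $\xi$ is $-\alpha(e(C,\xi))$. By Lemma 6.1, this is a point $g_\infty\in G$ independent of $(C,\xi)$.

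Choose projective closures $\bar B$ and $\bar G$, and let $W$ be the closure of the image of $U$ in $\bar B\times\bar G$. Every point of $W$ is the limit of a curve in $U$. If the point lies over $\bar B\setminus B$, that curve has no limit in $X$ at the corresponding place. Therefore every point of $W$ over $\bar B\setminus B$ has second coordinate $g_\infty$.

The morphism $W\to\bar B$ is generically finite. If $\alpha$ is nonconstant, choose $w=(b,g)\in W$ at which this morphism is quasi-finite, with $g\ne g_\infty$. Take a hyperplane section of $\bar G$ that contains $g$ but not $g_\infty$. Its inverse image in $W$ has a component through $w$ of dimension $\dim W-1\ge1$. This component is complete and lies over the affine variety $B$, so it maps to a point of $B$. This contradicts quasi-finiteness at $w$. ∎

### 6.4. Proof of Corollary B

Let $\pi:X'\to X$ be the normalization. Put $D'=\pi^{-1}D$, $U'=X'\setminus D'$, and $P=\pi_*^{-1}\tilde R\subset Z_0(U')$. Then $\mathrm{CH}_0(X|D)=Z_0(U')/P$.

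Families lift to $U'$ after a surjective base change. Each $e(C,\xi)$ comes from $R(X'|D')$, since a finite cover of $C$ lifts to $X'$. Hence
$$P=P^c+R(X'|D')+\ker\pi_*.$$
The group $\ker\pi_*$ is generated by the cycles $[y]-[y']$ with $(y,y')\in U'\times_UU'$. Modulo $P^c$, these are constant on each irreducible component of $U'\times_UU'$. Thus $P/(P^c+R(X'|D'))$ is finitely generated.

By Theorem A, $\mathrm{CH}_0(X'|D')$ is a $\mathbb Q$-vector space. By Lemma 2.2, applied with $G=0$, the image of $P^c$ is a subspace. So $\mathrm{CH}_0(X|D)$ is the quotient of a $\mathbb Q$-vector space by a finitely generated subgroup. Such a quotient has the stated form. ∎

### 6.5. The hypotheses are needed

By Mumford's theorem [Mu], there is a smooth complex affine surface $X'$ with two points $a,b$ whose classes in $\mathrm{CH}_0(X')$ differ. Glue $a$ to $b$ to obtain an affine surface $X$. Then $\mathrm{CH}_0(X)=\mathrm{CH}_0(X')/\mathbb Z([a]-[b])$ has torsion subgroup $\mathbb Q/\mathbb Z$. By §6.3, it has no nonzero regular quotient. So normality cannot be dropped.

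For $\dim B=1$, take $X=B=E\setminus\{0,x\}$, where $E$ is an elliptic curve and $x$ has infinite order. Then $\mathrm{CH}_0(X)=E(k)/\mathbb Zx$ has nonzero torsion and no nonzero regular quotient.

## 7. Proof of Theorem C

### 7.1. Suslin homology

We have $H_0^S(U)=Z_0(U)/R$, where $R$ is generated by differences of fibres of finite correspondences from $\mathbb A^1$ to $U$. Thus $R$ is connected.

Let $C\to U$ be a morphism from a curve, and let $g$ be a nonconstant function equal to $1$ on $\bar C\setminus C$. Then $g^{-1}(\mathbb P^1\setminus\{1\})$ lies in $C$ and is finite over $\mathbb P^1\setminus\{1\}\cong\mathbb A^1$. So the image of $\operatorname{div}(g)$ lies in $R$. This shows that $R$ is reciprocal. With an alteration as in §6.1, it also shows that $R$ is bounded. Corollary 4.4 proves part 1.

### 7.2. The Levine–Weibel group

For $d\le 1$ the map is an isomorphism, so assume $d\ge2$. Put $S=X_{\rm sing}$. By definition [LW], $\mathrm{CH}_0^{LW}(X)=Z_0(X_{\rm reg})/R^{LW}$. Here $R^{LW}$ is generated by the divisors of invertible rational functions on Cartier curves relative to $S$ that are units along $S$. The group $R^{LW}$ is connected by (2.1).

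Let $U\subset X_{\rm reg}$ be dense and open, and put $R=R^{LW}\cap Z_0(U)$. This group is connected by Lemma 5.1. By [ESV, Corollaries 1.4 and 1.13], we have $Z_0(U)^0/R=\mathrm{CH}_0^{LW}(X)^0$, and regularity of a homomorphism can be tested on $U$. By [ESV, Theorem 1], the map to $A^d(X)$ is universal among all regular homomorphisms.

It suffices to show that $R$ is reciprocal, and that it is bounded for a suitable $U$. Corollary 4.4 then gives a regular homomorphism that is injective on torsion. The map to $A^d(X)$ is then also injective on torsion, and Lemma 2.2 applies to it.

**Reciprocity.** By taking norms, it suffices to treat the normalization of an integral one-dimensional closed subscheme $C_0\not\subset S$. Let $S'$ be the non-Cohen–Macaulay locus of $X$. Choose general forms $h_1,\dots,h_{d-2},h$ of large degree vanishing on $C_0$, and put
$$Y=X\cap Z(h_1,\dots,h_{d-2}),\qquad C_1=Y\cap Z(h).$$
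Then $\dim Y=2$, $\dim(Y\cap S)\le1$, and $Y\cap S'$ is finite. Also $C_1$ is one-dimensional, meets $S$ in a finite set, and contains $C_0$ with multiplicity one.

Let $g\in k(C_0)^\times$ be congruent to $1$ to sufficiently high order at the places over $S$. Extend it by $1$ on the other components of $(C_1)_{\rm red}$. At the points of $C_1\cap S$, this extension is congruent to $1$ modulo the conductor, and it is a unit.

Lift it to a unit of a suitable semi-local ring of $X$. We can then write it as $a/b$, where $a$ and $b$ are forms of equal degree that vanish at no point of $(C_1\cap S)\cup(Y\cap S')$ and on no component of $C_1$, $Y\cap S$ or $Y$.

Let $h'$ be a general form of the same degree as $h$. The sections of $Y$ by $a$, by $b$ and by $h'$ avoid $S'$ and meet $S$ in finite sets. They are therefore Cartier curves. Write $[u,v]$ for the cycle of $Y\cap Z(u,v)$. Using $h/h'$ on the first two Cartier curves and $a/b$ on the third, we obtain
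$$\operatorname{div}(g)=[h,a]-[h,b]\equiv[h',a]-[h',b]\equiv0\pmod{R^{LW}}.$$
Thus $R$ is reciprocal.

**Boundedness.** We use the following three results. The argument follows the use of descent in [KS] and [Mo].

* If $X_1$ is smooth and quasi-projective and $D_1$ is an effective Cartier divisor, the classes of points define a homomorphism $\mathrm{CH}_0(X_1|D_1)\to K_0(X_1,D_1)$ [BK].
* Let $X'\to X$ be proper and an isomorphism outside a closed subscheme $Y$, with inverse image $Y'$. Then $\{K_0(X,nY)\}_n\to\{K_0(X',nY')\}_n$ is an isomorphism of pro-groups, where $nY$ and $nY'$ denote the infinitesimal thickenings [KST, Theorem A].
* The kernel of $\mathrm{CH}_0^{LW}(X)\to K_0(X)$ is killed by $(d-1)!$ [Le, Corollary to Theorem 1].

Let $\pi:X_1\to X$ be the disjoint union of smooth projective alterations of the components of $X$. Choose an effective Cartier divisor $Y\subset X$ such that $U=X\setminus Y$ is smooth and $\pi$ is finite and flat over $U$. These choices also work after base change to $\Omega$.

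By flattening [RG], there is a blow-up $X'\to X$, centred in $Y$, for which the strict transform $X_1'\to X'$ is flat, hence finite. Write $Y_1$, $Y'$ and $Y_1'$ for the inverse images of $Y$. Pull-back followed by finite flat transfer gives
$$K_0(X_1,nY_1)\to K_0(X_1',nY_1')\to K_0(X',nY').$$
This sends the class of a point $x$ over $U$ to the class of $\pi(x)$. Therefore the cycles in $\pi_*R(X_1|nY_1)$ have zero class in $K_0(X',nY')$.

For large $n$, the pro-isomorphism shows that the kernel of $K_0(X,nY)\to K_0(X',nY')$ maps to zero in $K_0(X)$. These cycles thus have zero class in $K_0(X)$. Hence
$$(d-1)!\;\pi_*R(X_1|nY_1)\subset R.$$
So $R$ is bounded, and Theorem C is proved. ∎
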